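\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Lo}{\mathcal L}
\newcommand{\No}{\mathcal N}
\newcommand{\Om}{\Omega^\eps}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\gd}{\nabla^\perp}
\newcommand{\Kr}[1]{K_{\R^2}[#1]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\title{Homogenization of the incompressible 2D Euler equations\\ in arbitrarily perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

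\begin{document}
\maketitle

\begin{abstract}
We study the limit of the 2D Euler equations outside many obstacles which follow no periodic or stationary pattern. We only require the potential flows in two directions to be transversal in most of the fluid, and we prove this for every family of separated inclusions, dilute or not. The vorticities are merely bounded, and the circulations have bounded total mass. We show that the limit vorticity is carried by the limit velocity, except possibly where this velocity keeps one direction during a set of times of positive measure. For a generic stream at infinity, or a Brownian one of any amplitude, this never happens, and homogenization holds for all initial data. As a consequence, a vibration of vanishing amplitude leads to the homogenized equations for a fluid at rest at infinity.
\end{abstract}

\section{Presentation}

For elliptic equations, homogenization does not need periodicity: by the theory of Murat and Tartar \cite{MT}, every uniformly elliptic sequence of media has a subsequence with an effective medium, the same for all data. Transport equations behave differently. Even a periodic velocity field can produce a limit with memory \cite{Tartar,HouXin,E}. An ideal fluid in a porous medium couples an elliptic problem with a transport equation, and so far its homogenization at a positive volume fraction has relied on a cell problem and on the ergodicity of the cell flow \cite{DG}.

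In this article we homogenize the 2D Euler equations without any cell problem. The role of ergodicity is played by the variation in time of the direction of the flow.

\subsection{The perforated domain}

The parameter $\eps$ runs through a sequence tending to zero, and is only a label. We fix a disk $B_0=B(0,R_0)$. For each $\eps$, let $\K^\eps_1,\dots,\K^\eps_{N_\eps}\subset B_0$ be disjoint closed Jordan domains of class $C^{1,\alpha}$, with no uniform bound on their regularity, and let
\[
\Om:=\R^2\setminus\bigcup_{i}\K_i^\eps .
\]
Velocities and vorticities are extended by zero in the obstacles.

For $V\in\R^2$, we write $U^\eps(x)V$ for the potential flow in $\Om$ which is tangent to the boundary, has no circulation around any obstacle and tends to $V$ at infinity. Thus $U^\eps$ is a field of $2\times2$ matrices, and we will see that $J^\eps:=\det U^\eps$ is positive in $\Om$. We call the medium \emph{non-degenerate} if
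\begin{equation}\label{H}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \meas\{x\in\Om:\ J^\eps(x)<\delta\}=0 .
\end{equation}
This condition excludes a positive volume of dead-end pores or of long parallel channels, where memory effects are to be expected.

The main example is that of \emph{separated inclusions}. By this we mean that there are a closed $C^{1,\alpha}$ Jordan domain $\K$ and $d>0$ such that each $\K^\eps_i$ is the image of $\K$ by a similarity of ratio $r_i^\eps$, with
\begin{equation}\label{sep}
\dist(\K_i^\eps,\K_j^\eps)\geq d\,(r_i^\eps+r_j^\eps)\quad(i\ne j),\qquad \max_i r_i^\eps\to0 .
\end{equation}
The positions, the orientations and the relative sizes are otherwise arbitrary, and $d$ may be as small as we like.

\subsection{The Euler equations}

The \emph{stream} is a continuous function $V^\eps:\R^+\to\R^2$ which prescribes the velocity at infinity. By a change of frame, this amounts to translating the obstacles with velocity $-V^\eps(t)$ in a fluid at rest at infinity. The equations read
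\begin{equation}\label{Euler}
\left\{\begin{array}{ll}
\partial_t\omega^\eps+\dv(\omega^\eps u^\eps)=0&\text{in }(0,\infty)\times\R^2,\\
\dv u^\eps=0,\quad\curl u^\eps=\omega^\eps&\text{in }\Om,\\
u^\eps\cdot n=0\ \text{ on }\partial\Om,\quad \oint_{\partial\K_i^\eps}u^\eps\cdot{\rm d}x=\gamma_i^\eps&\text{for all }i,\\
u^\eps(t,x)\to V^\eps(t)&\text{as }|x|\to\infty,\\
\omega^\eps(0,\cdot)=\omega_0^\eps .
\end{array}\right.
\end{equation}
The circulations are constant in time by Kelvin's theorem. We fix $M_0$ and assume throughout that
\begin{equation}\label{data}
|\omega_0^\eps|\leq M_0\,1_{\Om\cap B(0,M_0)},\qquad \sum_i|\gamma_i^\eps|\leq M_0 .
\end{equation}
In particular, the initial vorticity may oscillate at the scale of the pores.

By a solution we mean a weak solution such that $\omega^\eps$ is weakly-$*$ continuous in time, has bounded support on bounded time intervals, and satisfies $\|\omega^\eps(t)\|_{L^p}\le\|\omega_0^\eps\|_{L^p}$ for $p=1,\infty$. At fixed $\eps$, the usual construction \cite{Yudovich,Kikuchi} provides a global solution, since the stream only adds the given field $U^\eps V^\eps(t)$ to the velocity. Uniqueness will not be used.

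For $f\in L^\infty_c(\R^2)$ and $V\in\R^2$, let $u^\eps[f,V]$ be the tangent divergence-free field with curl $f$ in $\Om$, circulations $\int_{\K_i^\eps}f$ and limit $V$ at infinity. Setting
\[
g^\eps:=\sum_i\frac{\gamma_i^\eps}{\meas\K_i^\eps}1_{\K_i^\eps},\qquad h^\eps:=u^\eps[g^\eps,0],
\]
we have $u^\eps=u^\eps[\omega^\eps,V^\eps]+h^\eps$. We show in Section~\ref{sec2} that, along a subsequence,
\begin{equation}\label{medium}
\begin{gathered}
1_{\Om}\wto\theta\ \text{ weak-$*$ in }L^\infty,\qquad
u^\eps[f,V]\wto u[f,V]\ \text{ in }L^2_\loc\ \text{ for all }f,V,\\
g^\eps\wto\gamma\ \text{ as measures},\qquad h^\eps\wto h\ \text{ in }L^p_\loc\ \text{ for all }p<2 .
\end{gathered}
\end{equation}
We fix such a subsequence once and for all. It does not depend on the vorticity or on the stream. The function $\theta$ is the porosity, and the linear map $(f,V)\mapsto u[f,V]$ is the effective Biot--Savart law.

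\subsection{Issue and former results}

If the vorticity is carried by the mean flow, the limit system should be
\begin{equation}\label{hom}
\partial_t(\theta\omega)+\dv(\omega u)=0,\qquad u=u[\theta\omega,V(t)]+h .
\end{equation}
When the obstacles occupy a positive volume fraction, both factors of $\omega^\eps u^\eps$ converge only weakly. \emph{Our question is whether \eqref{hom} describes the limit of \eqref{Euler} when nothing is known about the arrangement of the obstacles.}

Bonnaillie-No\"el, Lacave and Masmoudi \cite{BLM} considered inclusions of size $\eps$ at distance $2\eps^\alpha$, regularly placed on a segment or a rectangle, with $V=0$ and zero circulations. For the unit square, they proved that the fluid ignores the inclusions if $\alpha<1$. They left the critical case $\alpha=1$ and non-zero circulations to future work. Lacave and Masmoudi \cite{LM} then showed that the square becomes impermeable if $\alpha>1$, and they found the threshold for the segment. Non-zero circulations are treated by Lacave, Lopes Filho and Nussenzveig Lopes \cite{LLL}, for disks which are sufficiently small in terms of their positions.

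In the critical regime, the first results \cite{MP,LiM} concern a weakly nonlinear periodic model. For the full equations, Hillairet, Lacave and Wu \cite{HLW} obtained the first correction at small volume fraction, as long as the vorticity stays away from the medium.

The closest work is that of Duerinckx and Gloria \cite{DG}. They derive \eqref{hom} for a periodic medium filling the plane, with zero circulations, under the assumption that the unknown weak limit is nowhere one-dimensional with a rational direction. They indicate extensions to locally periodic and quasiperiodic media, and their result for random media is conditional on a question of ergodicity. They also point out that it is unclear how to replace their assumption by a condition on the data. For linear transport by a steady non-periodic field, Briane \cite{Briane} replaces ergodicity by the strong compactness of a Jacobian. Such compactness is not available here, because $J^\eps$ oscillates.

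\subsection{Result}

We write $a\wedge b=a_1b_2-a_2b_1$. The \emph{locked set} of a vector field $u(t,x)$ is
\[
\Lo:=\Big\{(t,x):\ u(t,x)\neq0,\ \ \meas\{s>0:\ u(s,x)\neq0,\ u(s,x)\wedge u(t,x)=0\}>0\Big\}.
\]
A continuous stream $V$ is called \emph{rough} if, for all $T,C>0$,
\begin{equation}\label{rough}
\liminf_{\tau\to0^+}m_{T,C}(V,\tau)=0,
\end{equation}
where
\[
m_{T,C}(V,\tau):=\sup_{|e|=1}\meas\big\{t\in[0,T]:\ |e\cdot(V(t+\tau)-V(t))|\le C\tau^{2/3}\big\}.
\]
Rough streams form a dense $G_\delta$ subset of $C(\R^+;\R^2)$. If $V_0$ is Lipschitz and $W$ is a planar Brownian motion, then almost surely $V_0+\kappa W$ is rough for every $\kappa>0$ (see Lemma~\ref{lem.rough}).

\begin{theorem}\label{main}
Let the medium be non-degenerate, let $V^\eps\to V$ locally uniformly, and let $(u^\eps,\omega^\eps)$ be solutions of \eqref{Euler} with arbitrary data satisfying \eqref{data}. There are $\omega$ and $F$, with $|\omega|\le M_0$, such that along a subsequence:
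\begin{itemize}
\item[(a)] $\omega^\eps(t)\wto\theta\omega(t)$ weak-$*$ in $L^\infty(\R^2)$, locally uniformly in $t$, and
\[
u^\eps(t)\wto u(t):=u[\theta\omega(t),V(t)]+h\quad\text{in }L^p_\loc(\R^2),\quad\text{for all }t\geq0,\ p<2;
\]
\item[(b)] $\omega^\eps u^\eps\wto F$ in $L^1_\loc(\R^+\times\R^2)$, where $F\wedge u=0$ almost everywhere and
\[
F=\omega u\quad\text{almost everywhere outside the locked set $\Lo$ of $u$;}
\]
\item[(c)] if $V$ is rough, then $\Lo$ is negligible, so that $(u,\omega)$ is a global weak solution of \eqref{hom}, with $\theta\omega(0)=\lim\omega_0^\eps$.
\end{itemize}
\end{theorem}

In (c) nothing is assumed on the limit, and the same streams work for all media and all data. For a Lipschitz stream and zero circulations, we will see that $\partial_tu\in L^2_\loc$ and that $\Lo\subset\{u\wedge\partial_tu=0\}$ up to a null set. In that case (b) says that \emph{the homogenized flux is correct wherever the velocity turns}.

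The perturbation can be switched off in the limit, and it can be taken smooth at each $\eps$.

\begin{theorem}\label{vib}
Let the medium be non-degenerate. Let $V$ be Lipschitz, for instance $V\equiv0$, and let $W^\eps$ be streams converging locally uniformly to a rough stream $W$. There is a sequence $\kappa^*_\eps\to0$, independent of the initial vorticities satisfying \eqref{data}, with the following property. If
\[
V^\eps=V+\kappa_\eps W^\eps,\qquad \kappa_\eps\ge\kappa_\eps^*,\qquad\kappa_\eps\to0,
\]
then every limit point $(u,\omega)$, in the sense of Theorem~\ref{main}(a), solves \eqref{hom} with the stream $V$.
\end{theorem}

For separated inclusions, the hypothesis \eqref{H} is automatic and the limit is a system of partial differential equations.

\begin{theorem}\label{theo.sep}
Every family of separated inclusions is non-degenerate. Moreover, there are $C=C(\K,d)$ and a measurable field $\A$ of symmetric matrices such that $1/C\le\theta\le1$, ${\rm Id}\le\A\le C\,{\rm Id}$, $\A={\rm Id}$ outside $\overline{B_0}$, and every solution of \eqref{hom} satisfies
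\begin{equation}\label{homsep}
\theta\,\partial_t\omega+\dv(\omega u)=0,\qquad u=\gd\psi,\qquad \dv(\A\nabla\psi)=\theta\omega+\gamma,\qquad \lim_{|x|\to\infty}u=V(t).
\end{equation}
\end{theorem}

This covers the critical square of \cite{BLM}, made of translates of $\eps\K$, with $\K\subset[-1,1]^2$, along a grid of step $4\eps$. In that case $(\theta,\A)=(1,{\rm Id})$ outside the square. Inside, with $Y=(-2,2)^2$, we have $\theta=1-\meas(\K)/16$ and $\A=\A_\#$, where
\begin{equation}\label{cell}
\xi\cdot\A_\#\xi=\min\Big\{\frac1{16}\int_Y|\nabla v|^2:\ v-\xi\cdot y\text{ is $Y$-periodic},\ v\text{ is constant on }\K\Big\}.
\end{equation}
Condition \eqref{H} also holds whenever the obstacles accumulate on a compact null set with connected complement, whatever their shapes and distances (see Section~\ref{sec.harm}).

Let us state what is not proved. For $V\equiv0$ without any vibration, we do not claim that $\Lo$ is negligible or that $F=\omega u$ on $\Lo$. In a periodic medium, the condition of \cite{DG} concerns only the rational directions, whereas a general medium singles out no direction in advance. Finally, we do not prove uniqueness for \eqref{hom}, which is why subsequences appear.

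\subsection{Plan of the paper}

Section~\ref{sec2} contains estimates for the Biot--Savart law which are uniform over all domains. In Section~\ref{sec3}, the time is fixed. We prove that $u^\eps$ is close in measure to $P^\eps(x)u$ for a matrix $P^\eps$ independent of time, and we establish Theorem~\ref{theo.sep}.

The main step is in Section~\ref{sec4}, where we apply the div--curl lemma to the vorticity fluxes at \emph{two different times}. Formally,
\[
\det P^\eps\ \omega^\eps(t)\,\omega^\eps(s)\ u(t)\wedge u(s)\ \approx\ (\omega^\eps u^\eps)(t)\wedge(\omega^\eps u^\eps)(s)\ \wto\ F(t)\wedge F(s).
\]
Where $u(t)\wedge u(s)\ne0$, this forces the oscillations of $\omega^\eps(t)$ and $\omega^\eps(s)$ to be orthogonal for the positive weight $\det P^\eps$. The time averages of the vorticity then converge strongly in the fluid, which identifies $F$. The mechanism is related to velocity averaging \cite{GLPS}, with time in place of the kinetic variable. Harmonic coordinates and the sign of their Jacobian were already used for transport problems in \cite{Briane,DG}.

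All constants $C$ below are independent of $\eps$.

\section{The Biot--Savart law}\label{sec2}

In this section the medium is arbitrary.

\subsection{Stream functions}

Let $X^\eps$ be the space of functions in $H^1_\loc(\R^2)$ which are constant on each obstacle. We say that $\psi\in X^\eps$ has \emph{source} $f\in L^\infty_\loc(\R^2)$ if
\begin{equation}\label{source}
\int\nabla\psi\cdot\nabla\zeta=-\int f\zeta\qquad\text{for all compactly supported }\zeta\in X^\eps .
\end{equation}
With $x^\perp=(-x_2,x_1)$, the field $u^\eps[f,V]$ is $\gd\psi$, where $\psi$ has source $f$ and $\gd\psi\to V$ at infinity. Such a field is unique. Indeed, the difference of two of them has zero circulation on large circles, hence is $O(|x|^{-2})$, and we can test with its own stream function, cut off far away. We denote by $\Kr f=\frac{x^\perp}{2\pi|x|^2}*f$ the Biot--Savart law of the plane.

\begin{lemma}\label{lem.BS}
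Let $v:=\Kr f+V$. Then
\begin{equation}\label{BS}
\|u^\eps[f,V]-v\|_{L^2(\R^2)}+\sup_{|x|\ge2R_0}|x|^2\,|u^\eps[f,V]-v|(x)\le C\|v\|_{L^2(2B_0)} .
\end{equation}
Along a subsequence, $u^\eps[f,V]\wto u[f,V]$ in $L^2_\loc$ for all $f,V$, and $u[f,V]$ also satisfies \eqref{BS}. If $f^\eps\wto f$ weak-$*$ in $L^\infty$ with supports in a fixed disk, and if $V^\eps\to V$, then $u^\eps[f^\eps,V^\eps]\wto u[f,V]$ in $L^2_\loc$.
\end{lemma}

\begin{proof}
Write $v=\gd\psi_0$, where $\psi_0$ has zero mean on $2B_0$. Let $z$ minimize $\|\nabla z\|_{L^2(\R^2)}$ under the constraint $\psi_0+z\in X^\eps$. Then $\psi_0+z$ has source $f$. We may compare $z$ with $-\chi\psi_0$, where $\chi\in C_c^\infty(2B_0)$ equals $1$ on $B_0$, and Poincar\'e's inequality gives $\|\nabla z\|_{L^2}\le C\|v\|_{L^2(2B_0)}$. The function $\partial_1z-i\partial_2z$ is holomorphic and square integrable outside $\overline{B_0}$, so its Laurent series gives the pointwise bound. Hence $u^\eps[f,V]=v+\gd z$ and \eqref{BS} holds.

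The maps $v|_{2B_0}\mapsto\gd z$ are uniformly bounded linear operators between separable Hilbert spaces. A subsequence therefore converges in the weak operator topology. The last statement follows from \eqref{BS}, because $\Kr{f^\eps}\to\Kr f$ locally uniformly.
\end{proof}

We will use truncations in the manner of Boccardo--Gallou\"et \cite{BG} and Boccardo--Murat \cite{BM}. Let $T_\delta(r)=\max(-\delta,\min(r,\delta))$, and let $\chi\in C^\infty_c(\R^2;[0,1])$ equal $1$ on $B_0$. If $v\in X^\eps$, then $\chi T_\delta(v)\in X^\eps$. Consequently, if $\psi$ has source $f$,
\begin{equation}\label{trunc}
\Big|\int_{\{|v|<\delta\}}\chi\,\nabla\psi\cdot\nabla v\Big|\le\delta\big(\|\chi f\|_{L^1}+\|\nabla\chi\cdot\nabla\psi\|_{L^1}\big).
\end{equation}

\subsection{The circulations}

We write $h^\eps=\gd\eta^\eps$, where $\eta^\eps$ has zero mean on $B_0$.

\begin{lemma}\label{lem.circ}
The sequence $\eta^\eps$ is bounded in $W^{1,p}_\loc$ for every $p<2$. For each $k$, the sequence $1_{\{|\eta^\eps|<k\}}\nabla\eta^\eps$ is bounded in $L^2_\loc$. Finally, $|h^\eps(x)|\le C/|x|$ for $|x|\ge2R_0$.
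\end{lemma}

\begin{proof}
Fix a smooth function $\eta_*$ equal to $0$ on $B_0$ and to $\frac1{2\pi}\ln|x|$ outside $2B_0$. Given a disk $B$, set $v=\eta^\eps-(\sum_i\gamma_i^\eps)\eta_*-c$, with the constant $c$ chosen so that $0$ is a median of $v$ on $B$. The source of $v$ has zero integral and is bounded in $L^1$. Thus $\nabla v=O(|x|^{-2})$ at fixed $\eps$, and letting $\chi\to1$ in \eqref{trunc} gives
\[
\int_{\{|v|<k\}}|\nabla v|^2\le Ck\qquad\text{for all }k>0.
\]
The Sobolev--Poincar\'e inequality for $T_k(v)$ then yields $\meas(B\cap\{|v|\ge k\})\le C_qk^{-q/2}$ for every $q<\infty$. By H\"older's inequality,
\[
\int_{B\cap\{k\le|v|<2k\}}|\nabla v|^p\le C_q\,k^{p/2}\,k^{-\frac q2(1-\frac p2)} .
\]
For $q$ large, this is summable over $k=1,2,4,\dots$, which proves the first claim. The second one is now \eqref{trunc} with $\psi=v=\eta^\eps$. For the third one, $h_1^\eps-ih_2^\eps$ is holomorphic outside $\overline{B_0}$, vanishes at infinity and is bounded in $L^1(3B_0)$. We conclude by the mean value property and the maximum principle.
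\end{proof}

These two lemmas justify \eqref{medium}. By Rellich's theorem, $\eta^\eps\to\eta$ in $L^2_\loc$, where $h=\gd\eta$.

\subsection{Definition and properties of the harmonic coordinates}\label{sec.harm}

Let $\Phi^\eps=(\Phi^\eps_1,\Phi^\eps_2)$, where $\Phi^\eps_j\in X^\eps$ has zero source and $\Phi^\eps(x)-x\to0$ at infinity. At fixed $\eps$, this map is Lipschitz by Schauder theory. For $\xi\in\R^2$ we have
\begin{equation}\label{UPhi}
\gd(\xi\cdot\Phi^\eps)=U^\eps\xi^\perp,\qquad J^\eps=\det D\Phi^\eps .
\end{equation}
By Lemma~\ref{lem.BS}, $\Phi^\eps\wto\Phi$ in $H^1_\loc$ and $U^\eps\wto U$ in $L^2_\loc$, where $UV=u[0,V]$. Moreover, $J^\eps\geq1/2$ outside a fixed disk. We set
\[
J:=\det U=\det D\Phi,\qquad G:=\{J>0\}.
\]

\begin{lemma}\label{lem.slit}
For $\xi\ne0$, the function $\xi\cdot\Phi^\eps$ is, in $\Om$, the imaginary part of a univalent holomorphic function $p^\eps_\xi$ which depends $\R$-linearly on $\xi$. We have $J^\eps>0$ in $\Om$, and $J^\eps\wto J$ weakly in $L^1_\loc(\R^2)$. If \eqref{H} holds, then $\theta=0$ almost everywhere outside $G$.
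\end{lemma}

\begin{proof}
By the parallel slit theorem \cite[Chap.~V]{Goluzin}, there is a conformal map
\[
p^\eps_\xi(z)=(\xi_2+i\xi_1)z+O(1/z)
\]
from $\Om$ onto the complement of finitely many horizontal segments. Its imaginary part is constant on each $\partial\K_i^\eps$, and it has zero flux there because its conjugate is single-valued. By uniqueness it equals $\xi\cdot\Phi^\eps$. This also gives the linearity in $\xi$.

Since $|(D\Phi^\eps)^T\xi|=|(p^\eps_\xi)'|\neq0$, the function $J^\eps$ does not vanish in the connected set $\Om$, so it is positive there. In the obstacles $J^\eps=0$. M\"uller's theorem \cite{Muller} states that non-negative Jacobians of a weakly convergent sequence in $H^1_\loc(\R^2;\R^2)$ converge weakly in $L^1_\loc$ to the Jacobian of the limit. Finally, for any disk $B$,
\[
\meas(\Om\cap B\setminus G)\le\meas(\Om\cap\{J^\eps<\delta\})+\delta^{-1}\int_{B\setminus G}J^\eps ,
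\]
and the last integral tends to zero.
\end{proof}

Note that $J^\eps\ge\min_{|\xi|=1}|(p_\xi^\eps)'|^2$. Suppose that the obstacles accumulate on a compact null set with connected complement. Koebe's distortion theorem, applied along chains of disks starting far away, bounds this minimum from below on each compact subset of the complement, for $\eps$ small. Hence \eqref{H} holds in this case.

\section{Convergence at fixed time}\label{sec3}

\subsection{Structure of the velocity}

On $G$ we define $P^\eps:=U^\eps U^{-1}$. The following corrector result holds in every medium.

\begin{proposition}\label{prop.corr}
Let $\psi^\eps\in X^\eps$ have sources bounded in $L^1_\loc$, and assume that $\psi^\eps\wto\psi$ in $W^{1,p}_\loc$ for some $p>1$. Then
\[
\gd\psi^\eps-P^\eps\gd\psi\to0\quad\text{in measure on bounded subsets of }G.
\]
\end{proposition}

\begin{proof}
A Sobolev function coincides with a $C^1$ function, together with its gradient, outside a set of arbitrarily small measure \cite[Sect.~6.6]{EG}. We apply this to $\Phi$ and $\psi$, and we use the inverse function theorem. It follows that $G$ is, up to a null set, a countable union of compact sets $E$ on each of which $\psi=g\circ\Phi$ for some $g\in C^1_c(\R^2)$. It suffices to work on one such $E$. Almost everywhere on $E$, we have $\nabla\psi=D\Phi^T\xi$ with $\xi:=\nabla g(\Phi)$.

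Set $v^\eps:=\psi^\eps-g(\Phi^\eps)\in X^\eps$. Then $v^\eps\to0$ in measure on $E$. Given $\tau>0$, choose $\tilde g\in C_c^\infty$ with $\|\nabla(g-\tilde g)\|_{L^\infty}\le\tau$. Testing the equation of $\Phi_j^\eps$ with $\zeta\,\partial_j\tilde g(\Phi^\eps)\in X^\eps$, we see that $\tilde g(\Phi^\eps)$ has source
\[
\sum_{j,k}\partial_{jk}\tilde g(\Phi^\eps)\,\nabla\Phi_j^\eps\cdot\nabla\Phi_k^\eps ,
\]
which is bounded in $L^1_\loc$. We apply \eqref{trunc} to the pair $(\psi^\eps-\tilde g(\Phi^\eps),\,v^\eps)$, with $\chi=1$ on $B_0\cup E$. The gradients of these two functions differ by at most $\tau|D\Phi^\eps|$. Hence $I:=\int_{\{|v^\eps|<\delta\}}\chi|\nabla v^\eps|^2$ satisfies $I\le C_\tau\delta+C\tau\sqrt I$, that is, $I\le2C_\tau\delta+C^2\tau^2$. For every $\lambda>0$,
\[
\meas(E\cap\{|\nabla v^\eps|>\lambda\})\le\meas(E\cap\{|v^\eps|\ge\delta\})+\lambda^{-2}(2C_\tau\delta+C^2\tau^2).
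\]
Letting $\eps$, then $\delta$, then $\tau$ tend to zero, we get $\nabla v^\eps\to0$ in measure on $E$.

Now $\nabla g(\Phi^\eps)\to\xi$ in measure, and $D\Phi^\eps$ is bounded in $L^2(E)$. Therefore $\nabla\psi^\eps-(D\Phi^\eps)^T\xi\to0$ in measure on $E$. By \eqref{UPhi}, this means $\gd\psi^\eps-U^\eps\xi^\perp\to0$, while $\gd\psi=U\xi^\perp$.
\end{proof}

\subsection{Non-degeneracy of separated inclusions}\label{sec.nondeg}

We prove the first part of Theorem~\ref{theo.sep}. Alessandrini and Nesi \cite{AN} showed that the Jacobian of the harmonic coordinates of a periodic, uniformly elliptic medium is a Muckenhoupt weight. We follow their idea of using quasiconformal maps. Here $J^\eps$ vanishes in the obstacles, so we first have to fill them.

We use three classical results.
\begin{itemize}
\item[(Q1)] An $L$-bi-Lipschitz embedding of the unit circle into the plane extends to an $L'$-bi-Lipschitz homeomorphism of the plane, with $L'=L'(L)$ \cite{Tukia}.
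\item[(Q2)] Let $f$ be a quasiconformal homeomorphism of the plane, let $B$ be a disk of radius $r$, and let $c>0$. If $x,x'\in B$ and $|x-x'|\ge cr$, then $|f(x)-f(x')|^2$ is comparable to $\meas f(B)$. So is $\meas f(B')$ for any disk $B'\subset B$ of radius $cr$. Moreover, $w=\det Df$ satisfies the reverse H\"older inequality $\langle w^q\rangle_B^{1/q}\le C\langle w\rangle_B$ for some $q>1$, where $\langle\cdot\rangle_B$ is the mean over $B$. The constants depend only on the distortion and on $c$ \cite[Chap.~3 and 13]{AIM}.
\item[(Q3)] If a weight $w$ satisfies a reverse H\"older inequality on all disks, then $\langle w^{-\nu}\rangle_B\le C\langle w\rangle_B^{-\nu}$ on all disks, where $\nu>0$ and $C$ depend only on the constants of that inequality \cite{CF}.
\end{itemize}

\begin{proposition}\label{prop.nondeg}
Separated inclusions satisfy \eqref{H}.
\end{proposition}

\begin{proof}
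We omit the index $\eps$. Let $\mathcal T$ be a Riemann map from the exterior of $\K$ to the exterior of the unit disk, fixing infinity. Set $\K^s:=\K\cup\{|\mathcal T|\le1+s\}$, and let $\K_i^s$ be the corresponding enlargement of $\K_i$. By \eqref{sep}, we can fix $s>0$, as small as we wish, such that the sets $\K_i^{2s}$ are disjoint. The constants in $\lesssim$ and $\simeq$ depend only on $\K$ and $s$.

\medskip\noindent\emph{Step 1: filling the obstacles.}
Let $M:=D\Phi\,D\Phi^T$, so that $\xi\cdot M\xi=|p_\xi'|^2$ and $J=\sqrt{\det M}$ in $\Omega$. Choose $x_i\in\partial\K_i^s$ and define
\[
\widetilde M:=M(x_i)\ \text{ on }\K_i^s,\qquad \widetilde M:=M\ \text{ elsewhere},\qquad\widetilde J:=\sqrt{\det\widetilde M}.
\]
Koebe's distortion theorem gives $|p_\xi'|\simeq|p_\xi'(x_i)|$ on the closure of $\K_i^{3s/2}\setminus\K_i^s$. Hence $\widetilde M\simeq M(x_i)$ on $\K_i^{3s/2}$, as quadratic forms.

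It also follows that $p_\xi/|p_\xi'(x_i)|$ is uniformly bi-Lipschitz on the analytic curve $\partial\K_i^s$. The upper bound is obtained by integrating along the curve. The lower bound comes from the injectivity of $p_\xi$ and from Koebe's one-quarter theorem on disks of radius $c\min(|x-x'|,r_i)$ centered at $x$. By (Q1), this map extends to a uniformly bi-Lipschitz map from $\K_i^s$ onto the closed region bounded by the image curve.

Let $f_\xi$ be equal to $p_\xi$ outside $\bigcup_i\K_i^s$, and to $|p_\xi'(x_i)|$ times this extension on $\K_i^s$. The image by $p_\xi$ of the complement of $\bigcup_i\K_i^s$ is connected and unbounded, and it avoids the disjoint curves $p_\xi(\partial\K_i^s)$, which lie in its closure. So it is exterior to all these curves, and they are exterior to each other. Thus $f_\xi$ is injective, continuous and proper. It is therefore a quasiconformal homeomorphism of the plane, with distortion $\lesssim1$, and
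\begin{equation}\label{jac}
\det Df_\xi\simeq\xi\cdot\widetilde M\xi\qquad\text{for all }\xi\neq0.
\end{equation}

\medskip\noindent\emph{Step 2: a reverse H\"older inequality for $\widetilde J$.}
Let $B$ be a disk of radius $r$. Replacing $\Phi$ by $\langle\widetilde M\rangle_B^{-1/2}\Phi$ multiplies $\widetilde J$ by a constant and only relabels the maps $f_\xi$. So we may assume that $\langle\widetilde M\rangle_B={\rm Id}$. Then $\meas f_\xi(B)\simeq r^2|\xi|^2$. Since $\widetilde J\le{\rm tr}\,\widetilde M$, we deduce from \eqref{jac} and (Q2) that $\langle\widetilde J^{\,q}\rangle_B\lesssim1$. It remains to prove
\begin{equation}\label{lower}
\int_B\widetilde J\gtrsim r^2 .
\end{equation}

Suppose first that some $\K_i^s$ of diameter at least $r/8$ meets the open disk $\frac12B$. Then $B\cap\K_i^{3s/2}$ contains a disk $B'$ of radius $cr$. By (Q2) and \eqref{jac}, $M(x_i)\simeq\langle\widetilde M\rangle_{B'}\simeq{\rm Id}$. Hence $\widetilde J\simeq1$ on $B'$, and \eqref{lower} follows.

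Otherwise, let $D\subset B$ be the union of $\frac12B$ and of the interiors of the sets $\K_i^s$ which meet it. Choose $x$ within distance $r/8$ of the center and in the interior of no $\K_i^s$. A point $x'\in\partial D$ is in the interior of no $\K_i^s$ either, and $|x-x'|\ge3r/8$. By (Q2),
\[
|p_\xi(x')-p_\xi(x)|\simeq r|\xi|\qquad\text{for all }\xi .
\]
The $\R$-linear map $\xi\mapsto p_\xi(x')-p_\xi(x)$ is thus invertible, and it takes the value $ir$ at some $\xi$ with $|\xi|\lesssim1$. Taking imaginary parts, we obtain $|\Phi(x')-\Phi(x)|\gtrsim r$.

The degree of $\Phi|_D$ is therefore constant on a disk $B(\Phi(x),cr)$. For any continuous function $0\le\rho\le1$ supported in this disk,
\[
\int_D\rho(\Phi)\,J=\deg(\Phi,D,\Phi(x))\int\rho .
\]
Since $J\ge0$ everywhere and $J>0$ near $x$, the degree is at least one. Hence $\int_DJ\gtrsim r^2$. Finally, Green's formula gives
\[
\int_{\K_i^s}J=\frac12\oint_{\partial\K_i^s}(\Phi-\Phi(x_i))\wedge{\rm d}\Phi\lesssim r_i^2J(x_i)\simeq\int_{\K_i^s}\widetilde J ,
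\]
where we used that $M(x_i)^{-1/2}D\Phi$ is uniformly bounded on $\partial\K_i^s$. This proves \eqref{lower}.

\medskip\noindent\emph{Step 3: conclusion.}
We apply (Q3) on a fixed disk $B$, so large that $\widetilde J=J\ge1/2$ outside $\frac12B$. We get $\int_B\widetilde J^{-\nu}\le C_s$, with $\nu=\nu(s)>0$. Since $\sum_ir_i^2\le C$, we have for $\delta<1/2$
\[
\meas\{x\in\Omega:\ J<\delta\}\le C_s\,\delta^{\nu}+C\meas(\K^s\setminus\K).
\]
We let $\delta\to0$ and then $s\to0$.
\end{proof}

\subsection{The effective law for separated inclusions}

We now complete the proof of Theorem~\ref{theo.sep}, along the lines of \cite{MT}. Fix $s$ as above, depending on $\K$ and $d$, and let $N_i$ be the interior of $\K_i^{2s}$. These sets are disjoint, their diameters tend to zero, and a fixed fraction of each of them is fluid. Hence $\theta\ge1/C$, and $J>0$ almost everywhere by Lemma~\ref{lem.slit}.

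\paragraph{Extension of the fluxes.}
Let $\psi^\eps$ have source $f^\eps$, and let $1<p\le2$. The functional
\[
\ell_i(\zeta):=\int\nabla\psi^\eps\cdot\nabla\zeta+\int f^\eps\zeta,\qquad\zeta\in W^{1,p'}_0(N_i),
\]
vanishes when $\zeta$ is constant on $\K_i^\eps$. We can therefore replace $\zeta$ by a Sobolev extension of its restriction to $\K_i^\eps$ minus its mean. By Poincar\'e's inequality and scaling, $|\ell_i(\zeta)|\le C b_i\|\nabla\zeta\|_{L^{p'}(\K_i^\eps)}$, where
\[
b_i:=\|\nabla\psi^\eps\|_{L^p(N_i)}+r_i^\eps\|f^\eps\|_{L^p(N_i)} .
\]
By duality, $\ell_i(\zeta)=-\int_{\K_i^\eps}\sigma^\eps\cdot\nabla\zeta$ for some $\sigma^\eps$ with $\|\sigma^\eps\|_{L^p(\K_i^\eps)}\le Cb_i$. Setting $\sigma^\eps=\nabla\psi^\eps$ in $\Om$, we obtain $\dv\sigma^\eps=f^\eps$ in $\R^2$. For $p=2$ we choose the extension of least norm, which is linear in $(\psi^\eps,f^\eps)$.

\paragraph{Definition of $\A$.}
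Let $\sigma_j^\eps$ be the flux of $\Phi_j^\eps$ for $p=2$. It is divergence free, and $\sigma_j^\eps\wto\sigma_j$ in $L^2_\loc$ along a subsequence. We define $\A$ by $\A\nabla\Phi_j=\sigma_j$ for $j=1,2$. By the div--curl lemma,
\[
\nabla\Phi_j^\eps\cdot\nabla\Phi_k^\eps=\sigma_j^\eps\cdot\nabla\Phi_k^\eps\to\A\nabla\Phi_j\cdot\nabla\Phi_k
\]
in the sense of distributions. So $\A$ is symmetric. For $v=\xi\cdot\Phi$, lower semicontinuity and the bound on the extension give
\[
|\nabla v|^2\le\A\nabla v\cdot\nabla v,\qquad|\A\nabla v|^2\le C\A\nabla v\cdot\nabla v .
\]
As $D\Phi$ is invertible, ${\rm Id}\le\A\le C\,{\rm Id}$. Clearly $\A={\rm Id}$ on any open set free of obstacles.

Since $\dv(\A\nabla\Phi_j)=0$, Meyers' theorem \cite{Meyers} provides $p<2$ such that $\Phi\in W^{1,p'}_\loc$. We also need that $\Phi^\eps\to\Phi$ locally uniformly. Testing with $1_D(\Phi_j^\eps-\max_{\partial D}\Phi_j^\eps)_+$, and likewise for the minimum, shows that $\Phi_j^\eps$ obeys the maximum principle on every disk $D$. Its oscillation on $D$ is thus at most $\int_{\partial D}|\nabla\Phi_j^\eps|$. Integrating over the radii gives the uniform local modulus of continuity $C|\ln r|^{-1/2}$.

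\paragraph{Passing to the limit.}
Let $\gd\psi^\eps=u^\eps[f,V]+h^\eps$, so that $f^\eps=f+g^\eps$. Normalizing the means, we have $\psi^\eps\wto\psi$ in $W^{1,p}_\loc$, with $\gd\psi=u[f,V]+h$. The fluxes $\sigma^\eps$ are bounded in $L^p_\loc$, because
\[
r_i^\eps\|g^\eps\|_{L^p(N_i)}=C|\gamma_i^\eps|(r_i^\eps)^{2/p-1}\le C|\gamma_i^\eps| .
\]
A weak limit $\sigma$ satisfies $\dv\sigma=f+\gamma$. We have the pointwise identity
\begin{equation}\label{sym}
\sigma^\eps\cdot\nabla\Phi_j^\eps=\nabla\psi^\eps\cdot\sigma_j^\eps ,
\end{equation}
since both sides vanish in the obstacles. We write it as $\dv(\Phi_j^\eps\sigma^\eps)-\Phi_j^\eps f^\eps=\dv(\psi^\eps\sigma_j^\eps)$, and each term passes to the limit. As $\Phi$ is continuous and belongs to $W^{1,p'}_\loc$, we may expand the products again, and we find $\sigma\cdot\nabla\Phi_j=\nabla\psi\cdot\A\nabla\Phi_j$. Hence $\sigma=\A\nabla\psi$. The condition at infinity follows from Lemmas~\ref{lem.BS} and~\ref{lem.circ}. Theorem~\ref{theo.sep} is proved.

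For the square of \cite{BLM}, we use \eqref{sym} inside the square, with $\psi^\eps$ the rescaled minimizer of \eqref{cell}. Then $\nabla\psi^\eps\wto\xi$, and the flux is periodic with mean $\A_\#\xi$. The div--curl lemma gives $\A_\#\xi\cdot\nabla\Phi_j=\xi\cdot\A\nabla\Phi_j$, that is, $\A=\A_\#$.

\section{Proof of the main theorems}\label{sec4}

From now on, the medium is only assumed to satisfy \eqref{H}.

\subsection{Weak convergence of the vorticity and of the velocity}

The $L^1\cap L^\infty$ bound on $\omega^\eps$ implies that $\Kr{\omega^\eps}$ is uniformly bounded. By Lemmas~\ref{lem.BS} and~\ref{lem.circ}, the following bounds hold on every bounded time interval:
\begin{equation}\label{bounds}
u^\eps-h^\eps\ \text{ is bounded in }L^\infty_tL^2_\loc,\qquad u^\eps\ \text{ is bounded in }L^\infty_tL^{3/2}_\loc ,
\end{equation}
and $u^\eps$ is uniformly bounded outside $2B_0$. In that region, $u^\eps$ is log-Lipschitz and $\omega^\eps$ is constant along the trajectories. So the support of $\omega^\eps(t)$ stays in a disk $B(0,R(t))$ independent of $\eps$.

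It follows that $\partial_t\omega^\eps$ is locally bounded in time with values in $W^{-1,3/2}$. By Ascoli's theorem, along a subsequence, $\omega^\eps(t)\wto w(t)$ weak-$*$, locally uniformly in $t$. Since $|\omega^\eps|\le M_01_{\Om}$, we can write $w=\theta\omega$ with $|\omega|\le M_0$, and we set $\omega=0$ where $\theta=0$. Lemma~\ref{lem.BS} then gives the point (a) of Theorem~\ref{main}.

Extracting again, $\omega^\eps u^\eps\wto F$ weak-$*$ in $L^\infty_\loc(\R^+;L^{3/2})$, and
\begin{equation}\label{limF}
\partial_t(\theta\omega)+\dv F=0 .
\end{equation}
The fields $u^\eps$ vanish outside $\Om$ and are equi-integrable. Therefore $u=F=0$ almost everywhere on $\{\theta=0\}$. By Lemma~\ref{lem.slit}, this applies in particular outside $G$.

\subsection{Identification of the flux}

We need a form of the div--curl lemma which ignores concentrations.

\begin{lemma}\label{lem.dc}
Let $a^\eps\wto a$ and $b^\eps\wto b$ in $L^2(\R^2)$ be vector fields supported in a fixed disk, with divergences bounded in $L^1$. Let $E$ be a bounded measurable set and let $c^\eps\wto c$ weakly in $L^1(E)$. If $a^\eps\wedge b^\eps-c^\eps\to0$ in measure on $E$, then $c=a\wedge b$ almost everywhere on $E$.
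\end{lemma}

\begin{proof}
Consider the orthogonal decomposition $a^\eps=\gd\alpha^\eps+\nabla\pi^\eps$. The field $\nabla\pi^\eps=\frac{x}{2\pi|x|^2}*\dv a^\eps$ is precompact in $L^1_\loc$, so it converges locally in measure to its weak limit $\nabla\pi$.

Let $B$ be a disk containing $E$. By the decomposition lemma \cite[Lemma~1.2]{FMP}, along a subsequence there are $\tilde\alpha^\eps\in H^1(B)$ such that $|\nabla\tilde\alpha^\eps|^2$ is equi-integrable and $\meas\{\nabla\tilde\alpha^\eps\ne\nabla\alpha^\eps\}\to0$. Set $\tilde a^\eps:=\gd\tilde\alpha^\eps+\nabla\pi$. Then $\tilde a^\eps-a^\eps\to0$ in measure, and hence $\tilde a^\eps\wto a$ in $L^2(B)$. We define $\tilde b^\eps$ in the same way.

The weak continuity of Jacobians gives $\tilde a^\eps\wedge\tilde b^\eps\to a\wedge b$ in the sense of distributions. By equi-integrability, this convergence is weak in $L^1(B)$. Finally, $\tilde a^\eps\wedge\tilde b^\eps-c^\eps$ is equi-integrable and tends to zero in measure on $E$, hence in $L^1(E)$.
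\end{proof}

\begin{proposition}\label{prop.flux}
We have $F\wedge u=0$ almost everywhere, and $F=\omega u$ almost everywhere outside $\Lo$.
\end{proposition}

\begin{proof}
Fix $I=(0,T)$. By \eqref{bounds}, $u(\cdot,x)\in L^2(I)$ for almost every $x$. So it suffices to work on the sets
\[
E:=\Big\{x\in G:\ |x|+|U|+|U^{-1}|+|\eta|+\int_I|u(t,x)|^2\dd t\le k\Big\},
\]
which exhaust $G$ up to a null set. The sequence $P^\eps$ is bounded in $L^2(E)$. By Lemma~\ref{lem.slit},
\[
j^\eps:=\det P^\eps=J^\eps/J\geq0,\qquad j^\eps\wto1\ \text{ weakly in }L^1(E).
\]
Proposition~\ref{prop.corr} applies at each time, with the source $\omega^\eps(t)+g^\eps$. Hence $u^\eps-P^\eps u\to0$ in measure on $I\times E$. This sequence is bounded in $L^{3/2}(I\times E)$, so
\begin{equation}\label{corr}
u^\eps-P^\eps u\to0\quad\text{in }L^1(I\times E).
\end{equation}
In particular, $F=0$ almost everywhere on $\{u=0\}$.

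By equi-integrability of $j^\eps$, along a subsequence,
\begin{equation}\label{qQ}
\begin{aligned}
j^\eps(x)\,\omega^\eps(t,x)&\wto q(t,x)&&\text{in }L^1(I\times E),\\
j^\eps(x)\,\omega^\eps(t,x)\,\omega^\eps(s,x)&\wto Q(t,s,x)&&\text{in }L^1(I^2\times E),
\end{aligned}
\end{equation}
with $|q|\le M_0$ and $|Q|\le M_0^2$.

\medskip\noindent\emph{Step 1: the identities at two times.}
We claim that, for almost every $(t,s,x)\in I^2\times E$,
\begin{align}
F(t,x)\wedge u(s,x)&=q(t,x)\ u(t,x)\wedge u(s,x),\label{id1}\\
F(t,x)\wedge F(s,x)&=Q(t,s,x)\ u(t,x)\wedge u(s,x).\label{id2}
\end{align}
Both $\rho^\eps=\omega^\eps$ and $\rho^\eps=1$ solve $\partial_t\rho^\eps+\dv(\rho^\eps u^\eps)=0$ in the whole plane. For either choice and for $\varphi\in C^\infty_c(I)$, set
\[
a^\eps:=\int_I\varphi\,\rho^\eps u^\eps\dd t,\qquad m^\eps:=\int_I\varphi\,\rho^\eps u\dd t .
\]
The weak limit $a$ of $a^\eps$ is $\int\varphi F\dd t$ or $\int\varphi u\dd t$. The function $\dv a^\eps=\int\varphi'\rho^\eps\dd t$ is uniformly bounded. The field $m^\eps$ is bounded in $L^\infty(E)$, and $a^\eps-P^\eps m^\eps\to0$ in $L^1(E)$ by \eqref{corr}.

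Because of the circulations, $a^\eps$ need not be bounded in $L^2_\loc$, so we truncate it. Take $\beta\in C_c^\infty(\R)$ equal to $1$ on $[-k-1,k+1]$, take $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $E$, and set $\hat a^\eps:=\chi\beta(\eta^\eps)a^\eps$. By \eqref{bounds}, $|a^\eps|\le v^\eps+C|\nabla\eta^\eps|$ with $v^\eps$ bounded in $L^2_\loc$. Lemma~\ref{lem.circ} then shows that $\hat a^\eps$ is bounded in $L^2$, and that
\[
\dv\hat a^\eps=\chi\beta(\eta^\eps)\dv a^\eps+\beta(\eta^\eps)\nabla\chi\cdot a^\eps+\chi\beta'(\eta^\eps)\nabla\eta^\eps\cdot a^\eps
\]
is bounded in $L^1$. As $\eta^\eps\to\eta$ in $L^2_\loc$, the weak limit of $\hat a^\eps$ is $\chi\beta(\eta)a$, which equals $a$ on $E$. For the same reason, $\hat a^\eps-a^\eps\to0$ in measure on $E$.

Now make two such choices, labelled $1$ and $2$. Since $P^\eps m_1^\eps\wedge P^\eps m_2^\eps=j^\eps\,m_1^\eps\wedge m_2^\eps$, we have
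\[
\hat a_1^\eps\wedge\hat a_2^\eps-j^\eps\,m_1^\eps\wedge m_2^\eps\to0\quad\text{in measure on }E .
\]
The sequence $j^\eps m_1^\eps\wedge m_2^\eps$ is equi-integrable. Lemma~\ref{lem.dc} therefore gives
\[
\iint_{I^2}\varphi_1(t)\varphi_2(s)\ j^\eps\rho_1^\eps(t)\rho_2^\eps(s)\ u(t)\wedge u(s)\dd t\dd s\ \wto\ a_1\wedge a_2\quad\text{in }L^1(E).
\]
We can also pass to the limit on the left-hand side by \eqref{qQ}. Indeed, replacing $u$ by $u1_{\{|u|\le\lambda\}}$ produces an error $O(1/\lambda)$ in $L^1(E)$, uniformly in $\eps$, by the definition of $E$. Since $\varphi_1$ and $\varphi_2$ are arbitrary, the choices $(\rho_1^\eps,\rho_2^\eps)=(\omega^\eps,1)$ and $(\omega^\eps,\omega^\eps)$ give \eqref{id1} and \eqref{id2}.

\medskip\noindent\emph{Step 2: decorrelation.}
Let $S_x$ be the smallest subspace of $\R^2$ containing $u(s,x)$ for almost every $s\in I$. By \eqref{id1}, for almost every $(t,x)$, the vector $(F-qu)(t,x)$ has zero wedge product with every element of $S_x$. If $S_x=\R^2$, then $F=qu$. If $S_x$ is a line, then $F$ and $u$ both lie on it. If $S_x=\{0\}$, then $u=0$. In all cases $F\wedge u=0$.

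Let $\No:=\{(t,x)\in I\times E:\ u(t,x)\ne0\}\setminus\Lo$, and denote its sections by $\No_x\subset I$. By the definition of $\Lo$ and Fubini's theorem, $u(t,x)\wedge u(s,x)\neq0$ for almost every $(t,s)\in\No_x^2$. In particular, $S_x=\R^2$ whenever $\No_x$ has positive measure, and so $F=qu$ on $\No$. Inserting this into \eqref{id2} and dividing by $u(t)\wedge u(s)$, we obtain
\begin{equation}\label{factor}
Q(t,s,x)=q(t,x)\,q(s,x)\qquad\text{for almost every $(t,s,x)$ with }t,s\in\No_x .
\end{equation}

\medskip\noindent\emph{Step 3: strong convergence of the time averages.}
Let $\phi(t,x)$ be bounded, measurable and zero outside $\No$. Define
\[
Z^\eps(x):=\int_I\phi(t,x)\,(\omega^\eps-q)(t,x)\dd t .
\]
We expand the square and use \eqref{qQ}, \eqref{factor} and $j^\eps\wto1$:
\[
\int_Ej^\eps|Z^\eps|^2\dd x\ \to\ \int_E\iint_{I^2}\phi(t,x)\phi(s,x)\big(Q(t,s,x)-q(t,x)q(s,x)\big)\dd t\dd s\dd x=0 .
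\]
The functions $Z^\eps$ are uniformly bounded, and $J^\eps\le Cj^\eps$ on $E$. Hence
\[
\int_{E\cap\Om}|Z^\eps|^2\le\frac C\delta\int_Ej^\eps|Z^\eps|^2+C\meas\{x\in\Om:\ J^\eps<\delta\},
\]
and \eqref{H} shows that the left-hand side tends to zero. As $\omega^\eps$ vanishes in the obstacles,
\[
0=\lim_{\eps\to0}\int_{E\cap\Om}Z^\eps=\lim_{\eps\to0}\iint\phi\,(\omega^\eps-1_{\Om}q)=\iint\phi\,\theta\,(\omega-q).
\]
On $\No$ we have $u\ne0$, and hence $\theta>0$ almost everywhere. Therefore $q=\omega$ and $F=\omega u$ on $\No$. Since $F=0$ where $u=0$, the proof is complete.
\end{proof}

This establishes the point (b) of Theorem~\ref{main}.

\subsection{Rough streams}

\begin{lemma}\label{lem.rough}
Almost every planar Brownian path is rough. If $W$ is rough, $V_0$ is locally Lipschitz and $\kappa>0$, then $V_0+\kappa W$ is rough. Rough streams form a dense $G_\delta$ subset of $C(\R^+;\R^2)$ for the topology of local uniform convergence.
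\end{lemma}

\begin{proof}
Write $\Delta(t)=W(t+\tau)-W(t)$. If $|e\cdot\Delta(t)|$ and $|e\cdot\Delta(s)|$ are at most $C\tau^{2/3}$ for the same unit vector $e$, then
\[
|\Delta(t)\wedge\Delta(s)|\le C\tau^{2/3}(|\Delta(t)|+|\Delta(s)|).
\]
For Brownian motion, the two increments are independent when $|t-s|>\tau$. With $Z,Z'$ independent standard Gaussian vectors, we deduce that
\[
\mathbb E\big[m_{T,C}(W,\tau)^2\big]\le2T\tau+T^2\,\mathbb P\big(|Z\wedge Z'|\le C\tau^{1/6}(|Z|+|Z'|)\big)\to0 .
\]
Fatou's lemma gives \eqref{rough} almost surely, for all integers $T$ and $C$.

The second claim follows by changing $C$ in \eqref{rough}, and it implies density. Finally, $V\mapsto m_{T,C}(V,\tau)$ is upper semicontinuous, because the circle is compact and the inequality defining $m_{T,C}$ is closed. The set of rough streams is the intersection, over the integers $T,C,k$, of the open sets $\bigcup_{\tau<1/k}\{V:\ m_{T,C}(V,\tau)<1/k\}$.
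\end{proof}

The stream acts on the limit velocity through the decomposition
\begin{equation}\label{decomp}
u(t,x)=u^0(t,x)+U(x)V(t)+h(x),\qquad u^0(t):=u[\theta\omega(t),0].
\end{equation}
The next lemma shows that the vorticity varies too slowly to compensate a rough stream.

\begin{lemma}\label{lem.time}
For every disk $B$ and every $T$, we have $\|u^0(t+\tau)-u^0(t)\|_{L^2(B)}\le C\tau^{3/4}$ for $t\le T$ and $0<\tau\le1$. If the circulations vanish, the exponent $3/4$ can be replaced by $1$.
\end{lemma}

\begin{proof}
By \eqref{limF}, $f:=\theta\omega(t+\tau)-\theta\omega(t)=-\dv\int_t^{t+\tau}F$. The Calder\'on--Zygmund inequality gives $\|\Kr f\|_{L^{3/2}}\le C\tau$. Since $\Kr f$ is uniformly bounded, interpolation yields $\|\Kr f\|_{L^2}\le C\tau^{3/4}$, and we conclude by \eqref{BS}. Without circulations, $F$ is locally bounded in time with values in $L^2$, so that $\|\Kr f\|_{L^2}\le C\tau$.
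\end{proof}

\begin{proposition}\label{prop.rough}
If $V$ is rough, then $\Lo$ is negligible.
\end{proposition}

\begin{proof}
Fix an integer $T$. Choose $\tau_k\to0$ such that $m_{T,1}(V,\tau_k)\to0$ and $\sum_k\tau_k^{1/12}<\infty$. By Lemma~\ref{lem.time} and Fubini's theorem, for almost every $x$,
\begin{equation}\label{slow}
\tau_k^{-2/3}\int_0^T|u^0(t+\tau_k,x)-u^0(t,x)|\dd t\to0 .
\end{equation}
Fix such a point $x\in G$. Suppose that, for some unit vector $e$, the set $S:=\{t\in(0,T):\ e\cdot u(t,x)=0\}$ has positive measure. The matrix $U(x)$ is invertible, so $e':=U(x)^Te\neq0$. By \eqref{decomp}, for almost every $t\in S\cap(S-\tau_k)$,
\[
|e'\cdot(V(t+\tau_k)-V(t))|\le|u^0(t+\tau_k,x)-u^0(t,x)| .
\]
By \eqref{slow}, the right-hand side is at most $|e'|\tau_k^{2/3}$ outside a set of times whose measure tends to zero. Hence
\[
\meas\big(S\cap(S-\tau_k)\big)\le m_{T,1}(V,\tau_k)+o(1)\to0 .
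\]
This is impossible, because the left-hand side tends to $\meas S$ by continuity of translations in $L^1$. Since $T$ is arbitrary, the section of $\Lo$ over almost every $x\in G$ is empty. Outside $G$ we have $u=0$.
\end{proof}

Together with \eqref{limF} and Proposition~\ref{prop.flux}, this gives the point (c), and Theorem~\ref{main} is proved.

We can also justify the comment which follows that theorem. If $V$ is Lipschitz and the circulations vanish, Lemma~\ref{lem.time} shows that $\partial_tu\in L^2_\loc$. Thus $u(\cdot,x)$ is locally absolutely continuous for almost every $x$. The section of $\Lo$ over $x$ is contained in countably many sets $\{t:\ e\cdot u(t,x)=0\}$. On each of them $e\cdot\partial_tu=0$ almost everywhere, whence $u\wedge\partial_tu=0$.

\subsection{Vanishing vibrations}

It remains to prove Theorem~\ref{vib}. Consider the weakly-$*$ continuous functions $w:\R^+\to L^\infty(\R^2)$ with $|w|\le M_0$. Let $\mathsf d$ be a distance on this set which metrizes weak-$*$ convergence, locally uniformly in time. The support bound $R(t)$ can be chosen the same for all the streams $V+\kappa W^\eps$ with $0\le\kappa\le1$.

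Let $\Sigma_k$ be the set of functions $\theta\omega$, with $|\omega|\le M_0$ and with support in $B(0,R(t))$, such that $\omega$ solves \eqref{hom} with the stream $V+\kappa W$ for some $\kappa\in(0,1/k]$. Let $\Delta_k^\eps$ be the supremum of $\mathsf d(\omega^\eps,\Sigma_k)$ over all solutions of \eqref{Euler} and \eqref{data} with the fixed circulations and with a stream $V+\kappa W^\eps$, $\frac1{k+1}\le\kappa\le\frac1k$.

For each $k$, we have $\Delta_k^\eps\to0$ as $\eps\to0$. Indeed, along any sequence of such solutions, a subsequence of the streams converges to a stream $V+\kappa W$ with $\kappa\geq\frac1{k+1}$. This stream is rough by Lemma~\ref{lem.rough}, so Theorem~\ref{main}(c) applies. We can therefore choose $k_\eps\to\infty$ such that $\max_{k\le k_\eps}\Delta_k^\eps\to0$, and we set $\kappa_\eps^*:=1/k_\eps$.

Now let $\kappa_\eps\geq\kappa_\eps^*$ tend to zero, and let $\theta\omega$ be a limit point of the corresponding vorticities. By construction, there are solutions $(\tilde u^\eps,\tilde\omega^\eps)$ of \eqref{hom}, with streams converging locally uniformly to $V$, such that $\mathsf d(\theta\tilde\omega^\eps,\theta\omega)\to0$ along the subsequence. These solutions share the same Biot--Savart law and the same field $h$. So \eqref{BS} and the compactness of $K_{\R^2}$ give
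\[
\tilde u^\eps\to u=u[\theta\omega,V]+h\quad\text{strongly in }L^{3/2}_\loc(\R^+\times\R^2).
\]
Moreover, $\tilde\omega^\eps\wto\omega$ weak-$*$ on $\{\theta>0\}$, and $u=0$ on $\{\theta=0\}$. Hence $\tilde\omega^\eps\tilde u^\eps\wto\omega u$, and $(u,\omega)$ solves \eqref{hom} with the stream $V$. \qed

\begin{thebibliography}{99}\small

\bibitem{AN} G.~Alessandrini and V.~Nesi, Beltrami operators, non-symmetric elliptic equations and quantitative Jacobian bounds, \emph{Ann. Acad. Sci. Fenn. Math.} 34 (2009), 47--67.

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{BM} L.~Boccardo and F.~Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992), 581--597.

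\bibitem{BLM} V.~Bonnaillie-No\"el, C.~Lacave and N.~Masmoudi, Permeability through a perforated domain for the incompressible 2D Euler equations, arXiv:1306.3761.

\bibitem{Briane} M.~Briane, Homogenization of linear transport equations. A new approach, arXiv:1905.08985.

\bibitem{CF} R.~Coifman and C.~Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} 51 (1974), 241--250.

\bibitem{DG} M.~Duerinckx and A.~Gloria, Homogenization of the 2D Euler system: lakes and porous media, arXiv:2409.01474.

\bibitem{E} W.~E, Homogenization of linear and nonlinear transport equations, \emph{Comm. Pure Appl. Math.} 45 (1992), 301--326.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FMP} I.~Fonseca, S.~M\"uller and P.~Pedregal, Analysis of concentration and oscillation effects generated by gradients, \emph{SIAM J. Math. Anal.} 29 (1998), 736--756.

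\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame and R.~Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{Goluzin} G.~M. Goluzin, \emph{Geometric Theory of Functions of a Complex Variable}, American Mathematical Society, 1969.

\bibitem{HLW} M.~Hillairet, C.~Lacave and D.~Wu, A homogenized limit for the 2D Euler equations in a perforated domain, \emph{Anal. PDE} 15 (2022), 1131--1167.

\bibitem{HouXin} T.~Y. Hou and X.~Xin, Homogenization of linear transport equations with oscillatory vector fields, \emph{SIAM J. Appl. Math.} 52 (1992), 34--45.

\bibitem{Kikuchi} K.~Kikuchi, Exterior problem for the two-dimensional Euler equation, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 30 (1983), 63--92.

\bibitem{LLL} C.~Lacave, M.~C. Lopes Filho and H.~J. Nussenzveig Lopes, Asymptotic behavior of 2D incompressible ideal flow around small disks, arXiv:1510.05864.

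\bibitem{LM} C.~Lacave and N.~Masmoudi, Impermeability through a perforated domain for the incompressible 2D Euler equations, arXiv:1407.2792.

\bibitem{LiM} P.-L. Lions and N.~Masmoudi, Homogenization of the Euler system in a 2D porous medium, \emph{J. Math. Pures Appl.} 84 (2005), 1--20.

\bibitem{Meyers} N.~G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{MP} A.~Mikeli\'c and L.~Paoli, Homogenization of the inviscid incompressible fluid flow through a 2D porous medium, \emph{Proc. Amer. Math. Soc.} 127 (1999), 2019--2028.

\bibitem{Muller} S.~M\"uller, Higher integrability of determinants and weak convergence in $L^1$, \emph{J. Reine Angew. Math.} 412 (1990), 20--34.

\bibitem{MT} F.~Murat and L.~Tartar, $H$-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

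\bibitem{Tartar} L.~Tartar, Nonlocal effects induced by homogenization, in \emph{Partial Differential Equations and the Calculus of Variations}, Vol.~II, Birkh\"auser, 1989, 925--938.

\bibitem{Tukia} P.~Tukia, The planar Sch\"onflies theorem for Lipschitz maps, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 5 (1980), 49--72.

\bibitem{Yudovich} V.~I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
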